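# Differences of algebraic knots that are **C**-boundaries.

Claude

*Autonomous unpublished manuscript*

*RÉSUMÉ*

Soient $K$ un nœud torique et $J$ un nœud algébrique. Sous une inégalité numérique, vérifiée par presque tous les couples de nœuds toriques rangés par genre, on détermine quand $K\#J^*$ est un **C**-bord. Pour deux nœuds toriques, cela revient à plonger symplectiquement un ellipsoïde dans un autre.

*ABSTRACT*

Let $K$ be a torus knot and $J$ an algebraic knot. Under a numerical inequality, satisfied by almost all pairs of torus knots ordered by genus, we determine when $K\#J^*$ is a **C**-boundary. This happens exactly when there is a smooth cobordism of genus $g(K)-g(J)$ from $J$ to $K$, and exactly when the semigroup of $J$ is termwise at most that of $K$. For two torus knots it amounts to a symplectic embedding of one ellipsoid in another. In particular, the Fibonacci staircase governs minimal cobordisms between large torus knots.

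## § 0 - Introduction.

Knots are smooth and oriented. We write $g(L)$ for the genus of a knot $L$, $M(L)$ for its Murasugi genus (smooth slice genus), and $L^*$ for its mirror image with reversed orientation.

A small sphere around an irreducible singular point of a plane curve cuts out an *algebraic knot*. The simplest ones are the torus knots $T(a,b)$, where $2\le a<b$ are coprime. Boileau and Rudolph [BR] proposed to allow any smooth ball.

**0.1. Definition.** *A knot is a **C**-boundary if, as an oriented pair, it is diffeomorphic to $(\partial B,\partial B\cap V)$, where $B\subset\mathbf C^2$ is a smoothly embedded closed 4-ball and $V$ is an algebraic curve transverse to $\partial B$.*

Strictly pseudoconvex balls give exactly the quasipositive knots ([R$_1$], [BO]). No criterion of this kind is known for general balls. The basic test case is a difference $K\#J^*$ of two **C**-boundaries. By [BR, Theorem 2.3], it is not concordant to a **C**-boundary if $M(J)>M(K)$. On the other hand, Kruzhilin and Orevkov [KO] observed that it is a **C**-boundary if one curve cuts out $J$ and $K$ on two nested balls.

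For algebraic knots the question is tied to a problem about $S^3\times[0,1]$: when is there a smooth cobordism of genus $g(K)-g(J)$ from $J$ to $K$? This is the smooth form of the adjacency problem for singularities. Heegaard Floer homology gives an obstruction in terms of semigroups ([BL], [BCG]). Explicit braid manipulations give constructions under divisibility assumptions [Ba], complete answers for small braid indices ([Fe], [FK]), and an asymptotic answer when $J$ has two strands [BF].

The aim of this paper is to show that the semigroup obstruction is the only one, outside a narrow range. Let $K=T(a,b)$, let $J$ be any algebraic knot, and put $\kappa(J)=\frac12\sum m_i(m_i+1)$, where $(m_i)$ is the multiplicity sequence of $J$. **If $\kappa(J)\le\kappa(K)$, the following are equivalent** (Theorems 3.4 and 4.2):

- $K\#J^*$ is a **C**-boundary;
- $K\#J^*$ is concordant to a **C**-boundary;
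- $M(K\#J^*)=g(K)-g(J)$;
- for every $n$, the $n$-th element of the semigroup of $J$ is at most that of $K$;
- when $J=T(p,q)$: the interior of the ellipsoid $E(p,q)$ embeds symplectically in $E(a,b)$.

**0.2. Remarks.**

**1)** For $J=T(p,q)$, the hypothesis reads $(p+1)(q+1)\le(a+1)(b+1)$, while each of the first four conditions forces $(p-1)(q-1)\le(a-1)(b-1)$. We do not settle the pairs lying between these two inequalities.

Such pairs are rare. If all four parameters are at most $N$, they satisfy $|pq-ab|\le 2N$. Summing over $p$, there are $O(N^3\log N)$ of them, out of a number of order $N^4$.

Some hypothesis is needed. The knots $J=T(2,7)$ and $K=T(3,4)$ have the same genus and satisfy the semigroup condition. Yet $K\#J^*$ is not slice, by the Fox–Milnor condition. Here $\kappa(J)=\kappa(K)+2$.

**2)** The cobordisms come from Taubes' theorem, applied in a rational surface of the kind McDuff [M$_3$] used for ellipsoids. Relations between singular symplectic curves and ellipsoid embeddings appear in [Op] and [MSi], and symplectic cobordisms between torus knots are studied in [EG]. For closed surfaces in rational manifolds, Taubes' theorem was used to compute minimal genera in [LiLi].

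The difficulty here is that the surface must meet a nongeneric divisor in a prescribed way. We deal with this in § 2, by a smoothing argument that allows multiple components of negative square.

## § 1 - **C**-boundaries, Murasugi genus and semigroups.

This section gives the necessary conditions and turns the last of them into a count of dimensions. We first fix notation for plane branches (cf. [Wa]).

**1.1. Definition.** *Let $J$ be the knot of an irreducible singular germ $f\in\mathcal O=\mathbf C\{x,y\}$.*

*Its multiplicity sequence $m_1\ge\dots\ge m_k$ lists the multiplicities of the strict transforms at the centres of the minimal resolution to normal crossings, terms equal to $1$ included.*

*Its semigroup is the set of finite intersection numbers $\iota(h)$ of $\{f=0\}$ with germs $h\in\mathcal O$. We list its elements as $0=\Gamma_J(0)<\Gamma_J(1)<\cdots$.*

One has $g(J)=\frac12\sum m_i(m_i-1)$, and $\Gamma_J(n)=n+g(J)$ for large $n$. We put
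$$\kappa(J)=\tfrac12\sum m_i(m_i+1),\qquad w(J)=\sum m_i^2=g(J)+\kappa(J).$$
The semigroup of $T(a,b)$ is generated by $a$ and $b$. For this knot $w=ab$ and $2\kappa=(a+1)(b+1)-2$.

We use the invariant $\tau$ of [OS]. It is a concordance homomorphism with $|\tau|\le M$, and it equals the genus on algebraic knots. The next statement is standard (cf. [He]).

**1.2. Proposition.** *If a knot $L$ is concordant to a **C**-boundary, then $M(L)=\tau(L)$.*

**Proof.** We may assume that $L=\partial B\cap V$. After a small perturbation, $V$ is a smooth curve of some degree $d\ge2$, transverse to the line at infinity. It meets a large round ball $B'\supset B$ in a connected surface bounded by the torus link $T(d,d)$.

Adding $d-1$ bands in a collar gives a surface of genus $d(d-1)/2$ bounded by $T(d,d+1)$. The knot $L$ cuts it into the connected surface $F=V\cap B$ and a cobordism of genus $d(d-1)/2-g(F)$ from $L$ to $T(d,d+1)$. This cobordism lies in $B'-\operatorname{int}B\cong S^3\times[0,1]$. Therefore $\tau(L)\ge g(F)\ge M(L)\ge\tau(L)$. ∎

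Bodnár, Celoria and Golla computed the lower bound $\nu^+$ of Hom and Wu for differences of algebraic knots. Their formula gives:

**1.3. Theorem** ([BCG], [HW]). *For algebraic knots $K$ and $J$,*
$$M(K\#J^*)\ \ge\ g(K)-g(J)+\max_{n\ge0}\bigl(\Gamma_J(n)-\Gamma_K(n)\bigr).$$

**1.4. Corollary.** *Let $K$ and $J$ be algebraic knots. If $K\#J^*$ is concordant to a **C**-boundary, then $M(K\#J^*)=g(K)-g(J)$. This equality implies $\Gamma_J(n)\le\Gamma_K(n)$ for all $n$.* ∎

Let $F_1,\dots,F_k$ be the exceptional curves of the resolution of $f$. Let $e_i$ be the total transform of the curve created by the $i$-th blow-up; it is an effective combination of the $F_j$. The strict transform of the germ has intersection number $m_i$ with $e_i$, and meets $\bigcup F_j$ only once, transversally, on $F_k$. Hence **the coefficient of $F_k$ in $e_i$ is $m_i$**.

Let $\nu(h)$ be the order of vanishing of $h\in\mathcal O$ along $F_k$. Then $\nu\le\iota$ and $\nu(f)=w(J)$. For an integer $u$, put
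$$I_u=\{h\in\mathcal O:\nu(h)>u\},\qquad \ell_J(u)=\dim\mathcal O/I_u,$$
$$\rho_{a,b}(u)=\#\{(i,j)\in\mathbf Z_{\ge0}^2: ai+bj\le u\}.$$

**1.5. Proposition.** *Let $K=T(a,b)$ and let $J$ be an algebraic knot with $\kappa(J)\le\kappa(K)$. If $\Gamma_J(n)\le\Gamma_K(n)$ for all $n$, then $\ell_J(u)\ge\rho_{a,b}(u)$ for all $u$.*

**Proof.** Let $R_J(u)$ be the number of elements of the semigroup of $J$ that are at most $u$, and put $w=w(J)$. By hypothesis $R_J\ge R_K$. Taking $n$ large gives $g(J)\le g(K)$, so $w\le w(K)=ab$.

Multiplication by $f$ injects $\mathcal O/I_{u-w}$ into $\mathcal O/I_u$, with cokernel $\mathcal O/(I_u+(f))$. On $I_u+(f)$ we have $\iota>u$. So germs on which $\iota$ takes distinct values at most $u$ are linearly independent in the cokernel. It follows that
$$\ell_J(u)\ge R_J(u)+\ell_J(u-w).$$
Iterating this inequality,
$$\ell_J(u)\ \ge\ \sum_{l\ge0}R_J(u-lw)\ \ge\ \sum_{l\ge0}R_K(u-l\,ab).$$
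Each element of the semigroup of $K$ is uniquely of the form $ai+bj$ with $i\ge0$ and $0\le j<a$. Hence the last sum is $\rho_{a,b}(u)$. ∎

## § 2 - Symplectic surfaces transverse to a divisor.

In this section $(X,\omega)$ is a closed symplectic 4-manifold with first Chern class $c_1$. We identify $H_2(X)$ with $H^2(X)$.

**2.1. Definition.** *A configuration is a finite union of closed connected immersed symplectic surfaces, called its components, whose only singularities are double points of the following kind. Near each of them there is a chart $(x,y)\in\mathbf C^2$, with complex structure tamed by $\omega$, in which the two branches are the axes.*

A curve that is holomorphic for a tame almost complex structure, and has only transverse double points, is a configuration. Distinct components of a configuration meet positively.

**2.2. Proposition.** *Let $\Delta=\bigcup C_i$ be a configuration and let $A=\sum n_i[C_i]$, with integers $n_i\ge0$. Assume that $A\cdot C_i\ge0$ for all $i$. Let $\Delta_+$ be the union of the $C_i$ with $n_i>0$. Then there are closed embedded symplectic surfaces $S_\varepsilon$ in the class $A$, defined for small $\varepsilon>0$, such that:*

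**i)** *$\Delta\cup S_\varepsilon$ is a configuration, so that $S_\varepsilon$ meets $C_i$ in exactly $A\cdot C_i$ points;*

**ii)** *$S_\varepsilon$ lies in any given neighbourhood of $\Delta_+$ when $\varepsilon$ is small;*

**iii)** *near a smooth point of $\Delta$ on a component with $n_i=1$, the surface $S_\varepsilon$ tends to $C_i$ in the $C^1$ topology.*

**Proof.** On each $C_i\subset\Delta_+$, mark $A\cdot C_i$ points that are not double points of $\Delta$. Around each marked point choose a chart $(x,y)$, with complex structure tamed by $\omega$, in which $C_i=\{x=0\}$. We call these charts, and the charts at the double points, *special*. We take them small and disjoint.

Give each $C_i\subset\Delta_+$ a tubular neighbourhood modelled on a complex line bundle. We require that, in a special chart where a branch of $C_i$ is $\{x=0\}$, the fibres be the discs $y=\text{const}$, with linear coordinate $x$.

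Two local fibre coordinates differ by a smooth nowhere vanishing factor. We take them as local equations of $C_i$, using the product of two of them at a self-crossing. They define a complex line bundle on $X$, with Chern class $[C_i]$, and a section vanishing exactly on $C_i$.

Let $(\mathcal L,s)$ be the tensor product of the $n_i$-th powers of these bundles and sections. Then $c_1(\mathcal L)=A$. In suitable trivializations:

- $s=x^ny^m$ at a double point whose branches have multiplicities $n$ and $m$;
- $s=x^{n_i}$ near any other point of $C_i$, where $x$ is a fibre coordinate.

Define a second section $t$ of $\mathcal L$ by $t=1$ in the charts at the double points, and $t=y$ in the charts at the marked points. The degree of $\mathcal L$ on the normalization of $C_i$ is $A\cdot C_i$, which is the number of marked points. So $t$ extends over $\Delta_+$ with no further zero. Extend it smoothly to $X$, keeping its expression in slightly smaller charts, and put
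$$S_\varepsilon=\{s=\varepsilon t\}.$$
Property ii) is clear. In a special chart, $S_\varepsilon$ is the smooth complex curve $x^ny^m=\varepsilon$ or $x^{n_i}=\varepsilon y$. It is therefore symplectic there.

Along the remaining compact part of $C_i$, the equation is $x^{n_i}=\varepsilon\,t(x,y)$, with $t$ nowhere zero. Locally it splits into $n_i$ equations $x=\varepsilon^{1/n_i}\theta(x,y)$, where $\theta$ runs over the $n_i$-th roots of $t$. By the implicit function theorem, these define $n_i$ disjoint graphs that tend to $C_i$ in the $C^1$ topology. They are symplectic for small $\varepsilon$.

In all cases $s-\varepsilon t$ vanishes transversally and induces the symplectic orientation. Thus $S_\varepsilon$ is an embedded symplectic surface in the class $A$, and iii) holds.

Finally, $S_\varepsilon$ meets a component with $n_i>0$ only at its marked points, where $x^{n_i}=\varepsilon y$ crosses $x=0$. It meets a component with $n_i=0$ only near double points, where $x^n=\varepsilon$ crosses $y=0$. These are transverse intersections of complex curves in special charts, which proves i). ∎

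The cycles to be smoothed are provided by Seiberg–Witten theory and the wall-crossing formula.

**2.3. Theorem** ([Ta], [LL$_1$], [LL$_2$]). *Let $X$ be an iterated blow-up of $\mathbf{CP}^2$, with a Kähler form $\omega$. Let $A\ne0$ be an integral class such that*
$$A\cdot A+c_1(A)\ge0\qquad\text{and}\qquad (A+c_1)\cdot[\omega]>0.\tag{1}$$
*Then, for every $\omega$-compatible almost complex structure $\mathcal J$, the class $A$ is a sum of classes of irreducible $\mathcal J$-holomorphic curves, with positive integer coefficients.*

Let $D\subset X$ be a normal crossing divisor with smooth components. Call an integral class $E$ *exceptional for $D$* if $E\cdot E=-1$, $c_1(E)=1$, and $E\cdot C\ge0$ for every component $C$ of $D$.

**2.4. Theorem.** *Let $X$, $\omega$ and $A$ be as in Theorem 2.3. Assume that $A$ pairs nonnegatively with the components of $D$ and with the classes exceptional for $D$. Then there are a symplectic form $\omega'$ isotopic to $\omega$, and a closed embedded surface $S$ in the class $A$, such that $D\cup S$ is a configuration for $\omega'$.*

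**Proof.** Choose $\mathcal J$ generic among the compatible structures that agree with the complex structure at the points of $D$. An irreducible $\mathcal J$-curve $C\not\subset D$ has injective points outside $D$, so it is regular (cf. [We, Chapter 2]). If $\gamma$ is its geometric genus, the index formula and the adjunction inequality give
$$c_1(C)+\gamma-1\ge0,\qquad C\cdot C-c_1(C)\ge2\gamma-2 .$$
If $C\cdot C<0$, these inequalities force $\gamma=0$, $C\cdot C=-1$ and $c_1(C)=1$. By positivity of intersections, $[C]$ is then exceptional for $D$.

Write $A=\sum n_i[C_i]$ as in Theorem 2.3, and add the missing components of $D$ with coefficient $0$. We claim that $A\cdot C_i\ge0$ for all $i$. If $C_i\cdot C_i\ge0$, this follows from positivity of intersections. Otherwise $C_i$ is a component of $D$, or its class is exceptional for $D$, and the hypothesis applies.

By McDuff's perturbation theorem [M$_2$], a $C^1$-small perturbation turns $\bigcup C_i$ into an immersed curve with only transverse double points, holomorphic for a nearby tame structure. This is a configuration, and Proposition 2.2 gives $S$.

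The perturbed copy of $D$ is carried back to $D$ by an ambient isotopy. We let $\omega'$ be the image of $\omega$ under this isotopy. ∎

**2.5. Remark.** McDuff and Opshtein [MO] obtained such embedded representatives under additional assumptions, for instance that $A$ is the class of a sphere or that the components of $D$ are spheres of square $-2$. Those assumptions do not hold in general in § 3. When all $A\cdot C_i$ vanish, the local models in Proposition 2.2 are the classical ones for smoothing a singular fibre (cf. [MM]).

## § 3 - Knots $K\#J^*$ that are **C**-boundaries.

In this section $K=T(a,b)$ and $J$ is an algebraic knot. To return from symplectic surfaces to algebraic curves, we use the theorem of Boileau and Orevkov together with Rudolph's realization of quasipositive surfaces.

**3.1. Theorem** ([BO], [R$_1$], [R$_2$]). *Let $F$ be a symplectic surface properly embedded in a round ball $B_1$ of the standard symplectic $\mathbf C^2$, with boundary positively transverse to the standard contact structure. Then there are a smooth ball $B'\subset\mathbf C^2$, an algebraic curve $V$, and a diffeomorphism $(B_1,F)\to(B',V\cap B')$ preserving both orientations.*

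We now build a rational surface in which $K$ appears at infinity and $J$ at the origin.

Start with $\mathbf{CP}^2\supset\mathbf C^2$ and blow up torus-fixed points at infinity. Each component $D_j$ of the divisor at infinity is labelled by the pole orders $(\alpha_j,\beta_j)$ of $x$ and $y$ along it. The line at infinity $D_1$ has label $(1,1)$. Blowing up its intersection with $\{x=0\}$ creates the label $(0,1)$. Blowing up the intersection of two components adds their labels.

Following the Euclidean algorithm, we reach a component $D_r$ with label $(a,b)$. Let $Y$ be the resulting surface, and let $D_\infty=D_1\cup\dots\cup D_r$. All labels satisfy $0\le\alpha_j\le\beta_j$ and $\beta_j\ge1$. The pole order of a polynomial along $D_r$ is its degree for the weights $a$, $b$ of $x$, $y$.

The closure of the curve $y^a-x^b=1$ meets $D_\infty$ once, transversally, on $D_r$. Its knot at infinity is $K$. Let $A_0$ be its class and $H$ the class of a general line. The $D_j$ form a basis of $\operatorname{Pic}Y=H_2(Y)$. Taking polar divisors, we find
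$$A_0=\sum\max(b\alpha_j,a\beta_j)\,D_j,\qquad H=\sum\beta_jD_j,\qquad c_1(Y)=\sum(1+\alpha_j+\beta_j)\,D_j.\tag{2}$$
In particular $A_0\cdot A_0=ab$, $\;A_0\cdot H=b$ and $c_1(A_0)=a+b+1$.

Let $X\to Y$ be the resolution of a germ of type $J$ placed at the origin, with $F_i$ and $e_i$ as in § 1. Then $c_1(X)=c_1(Y)-\sum e_i$. Put
$$D=D_\infty\cup F_1\cup\dots\cup F_k,\qquad A=A_0-\sum m_ie_i .$$
The class $A$ has intersection number $1$ with $D_r$ and with $F_k$, and $0$ with the other components of $D$. Moreover
$$A\cdot A+c_1(A)=(a+1)(b+1)-\sum m_i(m_i+1)=2\bigl(\kappa(K)+1-\kappa(J)\bigr).\tag{3}$$

**3.2. Proposition.** *Assume that $\kappa(J)\le\kappa(K)$, and that $A\cdot E\ge0$ for every class $E$ exceptional for $D$. Then $K\#J^*$ is a **C**-boundary.*

**Proof.** *Step 1: a cobordism from $J$ to $K$.*

The class $H$ is nef and $(A+c_1)\cdot H=b+3>0$. Choose a Kähler form $\omega$ with class close to $H$. By (3), condition (1) holds. Theorem 2.4 gives a form $\omega'$ and a surface $S$ in the class $A$ such that $D\cup S$ is a configuration. Thus $S$ meets $D$ in exactly two points, one on $D_r$ and one on $F_k$.

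The surface $S$ is connected. Indeed, a component $S'$ missing $D_\infty$ would have class $-\sum k_ie_i$ with $k_i=S'\cdot e_i\ge0$, and so could not have positive area. Hence every component meets $D_\infty$, and there is only one.

Let $U$ be a regular neighbourhood of $D$ meeting $S$ in two normal discs. Since $X-D=\mathbf C^2-\{0\}$, the manifold $W=X-\operatorname{int}U$ is diffeomorphic to $S^3\times[0,1]$.

The knot cut out on $\partial U$ by a positive normal disc depends only on the component of $D$ that the disc meets. Comparing with the germ at the origin and with $y^a-x^b=1$, we see that $S\cap W$ is a connected cobordism from $J$ to $K$.

*Step 2: embedding the cobordism in a symplectic plane curve.*

Let $\Theta$ be the union of the $F_i$ and of $D_2,\dots,D_r$. This is the exceptional set of $X\to\mathbf{CP}^2$, and $H$ is orthogonal to its components.

Apply Proposition 2.2 to the configuration $D\cup S$ and to $H=\sum\beta_jD_j$. We obtain a symplectic surface $\Lambda\subset\operatorname{int}U$ in the class $H$, disjoint from $\Theta$, such that $D\cup S\cup\Lambda$ is a configuration. Each component of $\Lambda$ is disjoint from $\Theta$, so it represents a positive multiple of $H$. Hence $\Lambda$ is connected. By adjunction it is a sphere, of square $1$.

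By (2),
$$bH=[S]+\sum_j\bigl(b\beta_j-\max(b\alpha_j,a\beta_j)\bigr)D_j+\sum_i m_ie_i .$$
All coefficients are nonnegative, and $bH$ pairs nonnegatively with every component of $D\cup S\cup\Lambda$. A second application of Proposition 2.2 gives an embedded symplectic surface $\widehat S$ in the class $bH$. It is disjoint from $\Theta$ and meets $\Lambda$ transversally and positively. On $W$ it is $C^1$-close to $S$, so the pairs $(W,\widehat S\cap W)$ and $(W,S\cap W)$ are diffeomorphic.

Now blow down $\Theta$ symplectically, one sphere of square $-1$ at a time. At each stage this sphere meets at most two of the remaining spheres, once each. A small isotopy makes these intersections standard [Go, Lemma 2.3]. After the blow-down, the remaining spheres again form a configuration.

These operations take place in a thin neighbourhood of $\Theta$, disjoint from $\widehat S\cup\Lambda\cup W$. We end with a symplectic manifold with $b_2=1$ containing $\widehat S$, $\Lambda$ and $W$. By McDuff's theorem [M$_1$], it is symplectomorphic to $\mathbf{CP}^2$, with $\Lambda$ corresponding to the line at infinity.

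*Step 3: passing to an algebraic curve.*

The complement of $\Lambda$ is an open round symplectic ball. After a small isotopy near its intersections with $\Lambda$, the surface $\widehat S$ coincides near $\Lambda$ with complex lines through the centre of this ball. A slightly smaller closed ball $B_1$ contains $W$ in its interior, and $\widehat S\cap\partial B_1$ is a union of Hopf circles.

Theorem 3.1 therefore applies to $\widehat S\cap B_1$. It gives a smooth embedding of $W$ in $\mathbf C^2$ such that $\widehat S\cap W$ becomes the intersection of $W$ with an algebraic curve $V$.

We conclude as in [KO]. Choose an arc in $V\cap W$ joining the two boundary spheres, and remove a thin tubular neighbourhood of it from $W$. Any such arc is isotopic to a vertical arc in $S^3\times[0,1]$, so what remains is a 4-ball. After rounding corners, its boundary meets $V$ transversally in $K\#J^*$. ∎

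It remains to verify the hypothesis on exceptional classes.

**3.3. Lemma.** *We have $A\cdot E\ge0$ for every class $E$ exceptional for $D$ in each of the following cases:*

**a)** *$\ell_J(u)\ge\rho_{a,b}(u)$ for all $u$;*

**b)** *$3m_1\le a$.*

**Proof.** Write $E=Z-\sum k_ie_i$ with $Z=\sum z_jD_j\in\operatorname{Pic}Y$. Since $E$ pairs nonnegatively with the components of $D$, we have $k_i=E\cdot e_i\ge0$ and $Z\cdot D_j\ge0$. Put $u=A_0\cdot Z=z_r$. Then
$$A\cdot E=u-\sum k_im_i .$$

**a)** Put $n=\frac12\sum k_i(k_i+1)$. The equality $E\cdot E+c_1(E)=0$ and the Riemann–Roch formula give $\chi(\mathcal O_Y(Z))=n+1$. We have $(-c_1(Y)-Z)\cdot H<0$ and $H$ is nef, so $H^2(\mathcal O_Y(Z))=0$ by Serre duality. Hence $\mathcal O_Y(Z)$ has at least $n+1$ independent sections. These are polynomials of weighted degree at most $z_r=u$. Therefore
$$\rho_{a,b}(u)\ge n+1 .$$

Next consider the germs $h\in\mathcal O$ whose pull-back to $X$ has divisor at least $\sum k_ie_i$. Imposing multiplicity $k_i$ at the successive centres costs at most $k_i(k_i+1)/2$ linear conditions at the $i$-th centre. So these germs form a subspace of codimension at most $n$.

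The coefficient of $F_k$ in $e_i$ is $m_i$, so these germs satisfy $\nu(h)\ge\sum k_im_i$. If $A\cdot E<0$, they all lie in $I_u$. Then $\ell_J(u)\le n<\rho_{a,b}(u)$, contrary to the hypothesis.

**b)** Since $1+\alpha_j+\beta_j\le3\beta_j$, formula (2) shows that $3A_0-a\,c_1(Y)$ is a nonnegative combination of the $D_j$. It therefore pairs nonnegatively with $Z$. The equality $c_1(E)=1$ gives $c_1(Y)\cdot Z=1+\sum k_i$. Hence
$$3u\ge a\Bigl(1+\sum k_i\Bigr)\ge3\sum k_im_i .\qquad ∎$$

We can now state the main result.

**3.4. Theorem.** *Let $K=T(a,b)$ and let $J$ be an algebraic knot with $\kappa(J)\le\kappa(K)$. The following are equivalent:*

**i)** *$K\#J^*$ is a **C**-boundary;*

**ii)** *$K\#J^*$ is concordant to a **C**-boundary;*

**iii)** *$M(K\#J^*)=g(K)-g(J)$, that is, there is a smooth cobordism of genus $g(K)-g(J)$ from $J$ to $K$;*

**iv)** *$\Gamma_J(n)\le\Gamma_K(n)$ for all $n\ge0$;*

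**v)** *$\ell_J(u)\ge\rho_{a,b}(u)$ for all $u$.*

**Proof.** Clearly i) implies ii). Corollary 1.4 gives ii) $\Rightarrow$ iii) $\Rightarrow$ iv). Proposition 1.5 gives iv) $\Rightarrow$ v). Lemma 3.3 a) and Proposition 3.2 give v) $\Rightarrow$ i). ∎

Condition iv) is a finite check, since $\Gamma_J(n)=n+g(J)$ for $n\ge g(J)$, and likewise for $K$. For small multiplicity no check is needed.

**3.5. Corollary.** *Let $J$ be an algebraic knot of multiplicity at most $a/3$, with $\kappa(J)\le\kappa(T(a,b))$. Then $T(a,b)\#J^*$ is a **C**-boundary, of Murasugi genus $g(T(a,b))-g(J)$.*

**Proof.** Combine Lemma 3.3 b), Proposition 3.2 and Corollary 1.4. ∎

For example, let $q>100$ be prime to $100$. The knot $T(351,352)\#T(100,q)^*$ is a **C**-boundary whenever $q\le1229$. For $q\ge1242$ it is not concordant to one, by comparison of genera.

In the other direction, $T(6,7)\#T(4,9)^*$ is not concordant to a **C**-boundary, although $g(T(4,9))<g(T(6,7))$. Indeed, the two semigroups begin with $0,6,7$ and $0,4,8$.

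**3.6. Remark.** None of the **C**-boundaries of Theorem 3.4 comes from a strictly pseudoconvex ball. An algebraic knot is a closed positive braid, so its HOMFLY polynomial $P(v,z)$, normalized as in [BR], has valuation $2g$ in $v$. It is not a monomial in $v$, because $P(v,v^{-1}-v)=1$. Hence
$$\operatorname{Ord}_vP_{K\#J^*}=2g(K)-\deg_vP_J<2M(K\#J^*).$$
By [BR, Theorem 3.2], this rules out a strictly pseudoconvex ball.

## § 4 - **C**-boundaries and embeddings of ellipsoids.

We now take $J$ to be a torus knot as well. For real numbers $a,b>0$, let
$$E(a,b)=\{(z_1,z_2)\in\mathbf C^2:\ \pi|z_1|^2/a+\pi|z_2|^2/b\le1\}.$$
Let $N_0(a,b)\le N_1(a,b)\le\cdots$ be the numbers $ai+bj$, for integers $i,j\ge0$, listed with repetitions. The following theorem is due to Hutchings (necessity) and McDuff (sufficiency).

**4.1. Theorem** ([Hu], [M$_4$]). *The interior of $E(p,q)$ embeds symplectically in $E(a,b)$ if and only if $N_n(p,q)\le N_n(a,b)$ for all $n$.*

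**4.2. Theorem.** *Let $J=T(p,q)$ and $K=T(a,b)$. Assume that $(p+1)(q+1)\le(a+1)(b+1)$, or that $p+q\le a+b$. Then each of the conditions i)–iv) of Theorem 3.4 holds if and only if the interior of $E(p,q)$ embeds symplectically in $E(a,b)$.*

**Proof.** For the germ $y^p=x^q$, the valuation $\nu$ is monomial, with weights $p$ and $q$. So $\ell_J=\rho_{p,q}$, and condition v) says that $N_n(p,q)\le N_n(a,b)$ for all $n$. Under the first hypothesis, the result follows from Theorems 3.4 and 4.1.

Suppose now that $p+q\le a+b$. By Corollary 1.4, each of i)–iv) implies $(p-1)(q-1)\le(a-1)(b-1)$. An embedding implies $pq\le ab$, by comparison of volumes. Either inequality, together with $p+q\le a+b$, gives the first hypothesis. ∎

For large knots the numerical hypothesis disappears.

**4.3. Corollary.** *Let $J_n=T(p_n,q_n)$ and $K_n=T(a_n,b_n)$. Assume that $(p_n,q_n,a_n,b_n)/s_n$ tends to a quadruple $(p,q,a,b)$ of positive real numbers, where $s_n\to\infty$.*

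**a)** *If $E(\lambda p,\lambda q)$ embeds symplectically in $E(a,b)$ for some $\lambda>1$, then $K_n\#J_n^*$ is a **C**-boundary for all large $n$.*

**b)** *If the interior of $E(p,q)$ does not embed symplectically in $E(a,b)$, then $M(K_n\#J_n^*)>g(K_n)-g(J_n)$ for all large $n$. In particular $K_n\#J_n^*$ is not concordant to a **C**-boundary.*

**Proof.** **a)** Comparing volumes gives $pq<ab$, so $(p_n+1)(q_n+1)\le(a_n+1)(b_n+1)$ for large $n$. Put $c_n=s_n/\sqrt\lambda$. For large $n$,
$$E(p_n,q_n)\subset E(c_n\lambda p,c_n\lambda q)\qquad\text{and}\qquad E(c_na,c_nb)\subset E(a_n,b_n).$$
So $E(p_n,q_n)$ embeds in $E(a_n,b_n)$, and Theorem 4.2 applies.

**b)** By Theorem 4.1, $N_k(p,q)>N_k(a,b)$ for some $k$. By homogeneity and continuity, $N_k(p_n,q_n)>N_k(a_n,b_n)$ for large $n$.

The terms of the sequence $N(p_n,q_n)$ that are smaller than $p_nq_n$ are distinct, and $N_k(p_n,q_n)\le kp_n$. Hence $N_k(p_n,q_n)=\Gamma_{J_n}(k)$ for large $n$, and likewise for $K_n$. Theorem 1.3 and Corollary 1.4 give the conclusion. ∎

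For $\alpha\ge1$, let $c(\alpha)$ be the infimum of the $\mu$ such that $E(1,\alpha)$ embeds symplectically in the ball $E(\mu,\mu)$. McDuff and Schlenk [MS] computed this function. On $[1,\varphi^4]$, where $\varphi$ is the golden ratio, its graph is an infinite staircase governed by the Fibonacci numbers. For $\alpha\ge(17/6)^2$ it equals $\sqrt\alpha$.

**4.4. Corollary.** *Let $d(p,q)$ be the least $d\ge2$ such that $T(d,d+1)\#T(p,q)^*$ is a **C**-boundary. If $p\to\infty$ and $q/p\to\alpha$, then*
$$d(p,q)/p\longrightarrow c(\alpha).$$
*The same holds for the least $d$ such that $T(p,q)$ is a cross-section of a smooth surface of minimal genus in $B^4$ bounded by $T(d,d+1)$.*

**Proof.** Since $M(T(p,q))=g(T(p,q))$, the cross-section condition is condition iii) of Theorem 3.4. By Corollary 1.4, it follows from the **C**-boundary condition.

For $\mu>c(\alpha)$, Corollary 4.3 a) shows that $d=\lceil\mu p\rceil$ satisfies both conditions when $p$ is large.

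Conversely, suppose that iii) holds along a sequence with $d/p\to\mu<c(\alpha)$. Comparing the first nonzero elements of the semigroups gives $d\ge p$, so $\mu>0$. This contradicts Corollary 4.3 b). ∎

The example of Remark 0.2 shows that the semigroup condition is not sufficient in the range we have left out. That example has $pq>ab$, so it does not come from an embedding of ellipsoids. This leaves the following question.

**Question.** *Is $T(a,b)\#T(p,q)^*$ a **C**-boundary whenever the interior of $E(p,q)$ embeds symplectically in $E(a,b)$, even if $(p+1)(q+1)>(a+1)(b+1)$?*

## BIBLIOGRAPHY.

[Ba] S. BAADER, "Scissor equivalence for torus links", Bull. London Math. Soc. 44 (2012), 1068-1078.

[BF] S. BAADER and P. FELLER, "Asymptotics of the smooth $A_n$-realization problem", Ann. H. Lebesgue 8 (2025), 555-568.

[BCG] J. BODNÁR, D. CELORIA and M. GOLLA, "A note on cobordisms of algebraic knots", Algebr. Geom. Topol. 17 (2017), 2543-2564.

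[BO] M. BOILEAU and S. OREVKOV, "Quasipositivité d'une courbe analytique dans une boule pseudo-convexe", C. R. Acad. Sci. Paris 332 (2001), 825-830.

[BR] M. BOILEAU and L. RUDOLPH, "Nœuds non concordants à un **C**-bord", arXiv:math/0201260.

[BL] M. BORODZIK and C. LIVINGSTON, "Semigroups, $d$-invariants and deformations of cuspidal singular points of plane curves", J. London Math. Soc. 93 (2016), 439-463.

[EG] J. ETNYRE and M. GOLLA, "Symplectic hats", J. Topol. 15 (2022), 2216-2269.

[Fe] P. FELLER, "Optimal cobordisms between torus knots", Comm. Anal. Geom. 24 (2016), 993-1025.

[FK] P. FELLER and D. KRCATOVICH, "On cobordisms between knots, braid index, and the Upsilon-invariant", Math. Ann. 369 (2017), 301-329.

[Go] R. GOMPF, "A new construction of symplectic manifolds", Ann. of Math. 142 (1995), 527-595.

[He] M. HEDDEN, "Notions of positivity and the Ozsváth–Szabó concordance invariant", J. Knot Theory Ramif. 19 (2010), 617-629.

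[HW] J. HOM and Z. WU, "Four-ball genus bounds and a refinement of the Ozsváth–Szabó tau invariant", J. Symplectic Geom. 14 (2016), 305-323.

[Hu] M. HUTCHINGS, "Quantitative embedded contact homology", J. Differential Geom. 88 (2011), 231-266.

[KO] N. KRUZHILIN and S. OREVKOV, "Plane algebraic curves in fancy balls", Izv. Math. 85 (2021), 407-420.

[LiLi] B.-H. LI and T.-J. LI, "Symplectic genus, minimal genus and diffeomorphisms", Asian J. Math. 6 (2002), 123-144.

[LL$_1$] T.-J. LI and A. LIU, "General wall crossing formula", Math. Res. Letters 2 (1995), 797-810.

[LL$_2$] T.-J. LI and A. LIU, "The equivalence between SW and Gr in the case where $b^+=1$", Int. Math. Res. Not. (2001), 335-345.

[MM] Y. MATSUMOTO and J.M. MONTESINOS-AMILIBIA, "Pseudo-periodic maps and degeneration of Riemann surfaces", Lecture Notes in Math. 2030 (2011).

[M$_1$] D. McDUFF, "The structure of rational and ruled symplectic 4-manifolds", J. Amer. Math. Soc. 3 (1990), 679-712.

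[M$_2$] D. McDUFF, "Singularities and positivity of intersections of $J$-holomorphic curves", in Holomorphic curves in symplectic geometry, Progr. Math. 117 (1994), 191-215.

[M$_3$] D. McDUFF, "Symplectic embeddings of 4-dimensional ellipsoids", J. Topol. 2 (2009), 1-22.

[M$_4$] D. McDUFF, "The Hofer conjecture on embedding symplectic ellipsoids", J. Differential Geom. 88 (2011), 519-532.

[MO] D. McDUFF and E. OPSHTEIN, "Nongeneric $J$-holomorphic curves and singular inflation", Algebr. Geom. Topol. 15 (2015), 231-286.

[MS] D. McDUFF and F. SCHLENK, "The embedding capacity of 4-dimensional symplectic ellipsoids", Ann. of Math. 175 (2012), 1191-1282.

[MSi] D. McDUFF and K. SIEGEL, "Singular algebraic curves and infinite symplectic staircases", preprint (2024).

[Op] E. OPSHTEIN, "Symplectic packings in dimension 4 and singular curves", J. Symplectic Geom. 13 (2015), 305-342.

[OS] P. OZSVÁTH and Z. SZABÓ, "Knot Floer homology and the four-ball genus", Geom. Topol. 7 (2003), 615-639.

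[R$_1$] L. RUDOLPH, "Algebraic functions and closed braids", Topology 22 (1983), 191-202.

[R$_2$] L. RUDOLPH, "Braided surfaces and Seifert ribbons for closed braids", Comment. Math. Helv. 58 (1983), 1-37.

[Ta] C.H. TAUBES, "SW $\Rightarrow$ Gr: from the Seiberg–Witten equations to pseudo-holomorphic curves", J. Amer. Math. Soc. 9 (1996), 845-918.

[Wa] C.T.C. WALL, "Singular points of plane curves", London Math. Soc. Student Texts 63 (2004).

[We] C. WENDL, "Holomorphic curves in low dimensions", Lecture Notes in Math. 2216 (2018).
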